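\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Ex}[thm]{Example}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}

\title[From degenerate Cahn--Hilliard to Stefan]{From the degenerate Cahn--Hilliard equation to the Stefan problem via nonlocal relative entropy}
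\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing capillarity limit of the fourth-order Cahn--Hilliard equation with the degenerate mobility $\rho(1-\rho)$ and a Flory--Huggins potential. In dimensions $d\le3$ and for well-prepared data, we prove convergence to the Stefan problem determined by the convex envelope of the potential. The solutions may touch the values where the mobility vanishes, and one of the two phases may be the vacuum. No regularity of the free boundary is assumed. Earlier convergence theorems for degenerate mobility were one-dimensional. The result applies to all solutions satisfying a local energy inequality, and we construct such solutions globally in time from classical solutions of a nonlocal equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider, on the flat torus $\Td$ with $d\le 3$, the degenerate Cahn--Hilliard equation
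\begin{align}
&\p_t\rho+\DIV J=0,\qquad J=-m(\rho)\nabla\mu, &&\text{in }(0,\infty)\times\Td,\label{CH1}\\
&\mu=W'(\rho)-\eps^2\Delta\rho,\qquad m(\rho)=\rho(1-\rho), &&\text{in }(0,\infty)\times\Td.\label{CH2}
\end{align}
Here $\rho\in[0,1]$ is the concentration of one component of a mixture, $W$ is a double-well potential, and $\eps$ is the width of the interfaces. Setting $\eps=0$ gives an ill-posed forward--backward equation. The limit expected as $\eps\to0$ is instead the Stefan problem
\begin{equation}\label{St}
\p_t\rho=\Delta\Phi(\rho),\qquad \Phi'=m\,(W^{**})'',
\end{equation}
where $W^{**}$ is the convex envelope of $W$. Theorem \ref{thm:main} justifies this limit.

For constant mobility, a Stefan problem appears in the formal expansions of Pego \cite{Pego}. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved convergence for constant mobility, $d=1$ and well-prepared data. Delgadino \cite{Del} treated the degenerate mobility $m(\rho)=\rho$, again for $d=1$ and for potentials that are smooth up to the vacuum. The survey \cite{KMW} discusses this limit and refers to these two theorems. Both follow the scheme of Sandier and Serfaty \cite{SS}, and both control oscillations by integrating the equation for $\mu$ between two points of the line. We know of no convergence theorem for a fourth-order equation with degenerate mobility when $d\ge2$, and of none for \eqref{CH1}--\eqref{CH2} with a logarithmic potential even when $d=1$.

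The degeneracy causes two difficulties. First, the dissipation does not bound $\nabla\mu$. A thin layer on which $m(\rho)=0$ has negligible energy, and $\mu$ may jump across it. Second, neither classical solutions nor an energy identity are available. In addition, $\Phi$ is constant on an interval and the gradient of $\Phi(\rho)$ jumps at the free boundary, so \eqref{St} does not provide smooth comparison functions.

We start from an idea of Elbar, Gwiazda, Skrzeczkowski and \'Swierczewska-Gwiazda \cite{EGSS}, who derived a degenerate Cahn--Hilliard equation from the Euler--Korteweg system. They applied the relative entropy method to dissipative measure-valued solutions, and obtained the regularity it requires from an intermediate nonlocal equation. Our intermediate equation is
\begin{equation}\label{NL}
\p_t\rho=\DIV\big(m(\rho)\nabla(W'(\rho)+\eps^2B_\eta\rho)\big),\qquad B_\eta\rho=\frac{\rho-\omega_\eta*\rho}{\eta^2},
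\end{equation}
where $\omega_\eta=\eta^{-d}\omega(\cdot/\eta)$, and $\omega\ge0$ is smooth, radial and compactly supported, with $\int\omega=1$ and $\int y_iy_l\,\omega=2\delta_{il}$. The equations are related as follows:
\[
\boxed{\text{nonlocal equation \eqref{NL}}}\xrightarrow[\text{Theorem \ref{thm:exist}}]{\eta\to0}
\boxed{\text{\eqref{CH1}--\eqref{CH2}}}\xrightarrow[\text{Theorem \ref{thm:main}}]{\eps\to0}
\boxed{\text{Stefan problem \eqref{St}}}.
\]
Classical solutions of \eqref{NL} satisfy a local energy balance, which survives as an inequality when $\eta\to0$. As $\eps\to0$, we obtain a measure-valued limit with an energy defect. We study it through nonlocal averages at scale $\eps$. These show that the region where the defect vanishes and $\rho$ is outside the coexistence interval can only end where $\rho$ reaches that interval. Finally, we remove the defect with a relative entropy that is nonlocal in time: unlike in \cite{EGSS}, the limit is compared with its own past.

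Several tools are borrowed. Local energy inequalities serve as a selection principle in \cite{CKN}. The barrier argument of Section \ref{sec:prof} combines the subsolutions of \cite{AW} with the sliding method \cite{BN}. The time shifts of Section \ref{sec:rel} go back to \cite{AL}, and Lemma \ref{lem:LV} is a weighted form of an inequality from \cite{LV}.

\subsection{Rigorous formulation of the main results}
Adding an affine function to $W$ does not change the equation, so we normalize $W$ to vanish at the wells.

\begin{Ass}[potential $W$]\label{ass}
We have
\[
W(s)=\alpha_0\,s\log s+\alpha_1(1-s)\log(1-s)+W_0(s),
\]
with $W_0\in C^\infty([0,1])$, $\alpha_0\ge0$ and $\alpha_1>0$. Moreover, $W\ge0$ and $\{W=0\}=\{a,b\}$ with $0\le a<b<1$. For some $c_0>0$ we have $W''\ge c_0$ on $[b,1)$, and one of the following holds:
\begin{enumerate}
\item (two phases) $\alpha_0>0$, $a>0$, and $W''\ge c_0$ on $(0,a]$;
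\item (vacuum phase) $\alpha_0=0$ and $a=0$.
\end{enumerate}
\end{Ass}

\begin{Ex}
Up to an affine function, this covers every nonconvex Flory--Huggins potential: $W_0=\chi s(1-s)$ with $2\chi>(\sqrt{\alpha_0}+\sqrt{\alpha_1})^2$, including $\alpha_0=0$.
\end{Ex}

We fix $L$ with $W''\ge-L$. The functions $mW''$ and $\sqrt m\,W'$ extend continuously to $[0,1]$. The envelope $W^{**}$ vanishes on $[a,b]$ and equals $W$ elsewhere. We write $\beta=(W^{**})'$, with $\beta(1)=+\infty$, and with $\beta(0)=-\infty$ if $a>0$. We normalize $\Phi(b)=0$ and set
\[
e_\eps=\tfrac{\eps^2}{2}|\nabla\rho|^2+W(\rho),\qquad E_\eps(\rho)=\int e_\eps,\qquad E(\rho)=\int W^{**}(\rho).
\]

\begin{Def}\label{def:sol}
Let $\rho^0_\eps\in H^1(\Td;[0,1])$. A pair $(\rho,j)$ is a dissipative solution of \eqref{CH1}--\eqref{CH2} with datum $\rho_\eps^0$ if $0\le\rho\le1$, $\rho(0)=\rho^0_\eps$,
\[
\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap C([0,T];H^{-1}),\qquad j\in L^2((0,T)\times\Td)
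\]
for all $T$, and the flux $J=\sqrt{m(\rho)}\,j$ has the following properties. First, $\p_t\rho+\DIV J=0$. Second, for a.e. $t$ and all smooth vector fields $\xi$,
\begin{equation}\label{R}
\int \sqrt{m(\rho)}\,j\cdot\xi=-\int (mW'')(\rho)\nabla\rho\cdot\xi-\eps^2\int\Delta\rho\,\DIV(m(\rho)\xi).
\end{equation}
Third, for all nonnegative $\varphi\in C_c^\infty([0,\infty)\times\Td)$,
\begin{equation}\label{LEI}
\iint\varphi|j|^2\le\int\varphi(0)e_\eps(0)+\iint\Big(e_\eps\p_t\varphi+Q_\eps\cdot\nabla\varphi-\eps^2J\cdot D^2\varphi\,\nabla\rho\Big),
\end{equation}
where $Q_\eps=(\sqrt m\,W')(\rho)\,j-\eps^2\Delta\rho\,J-\eps^2D^2\rho\,J$.
\end{Def}

Identity \eqref{R} is the weak form of $J=-m\nabla\mu$ used by Elliott and Garcke \cite{EG}. Smooth solutions with $0<\rho<1$ satisfy \eqref{LEI} with equality.

A weak solution of \eqref{St} is a distributional solution $\rho\in C([0,\infty);H^{-1})$ with $0\le\rho\le1$ and $\Phi(\rho)\in L^2_{loc}([0,\infty);H^1)$. It is determined by its initial value: test the difference of two solutions with its inverse Laplacian and use that $\Phi$ is nondecreasing.

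\begin{thm}\label{thm:main}
Let $d\le3$, let $W$ satisfy Assumption \ref{ass}, and let $\rho^0:\Td\to[0,1]$ be measurable. Let $(\rho_\eps,j_\eps)$ be dissipative solutions whose data satisfy
\begin{equation}\label{wp}
\rho_\eps^0\wto\rho^0\ \text{ in }L^2(\Td),\qquad E_\eps(\rho^0_\eps)\to E(\rho^0).
\end{equation}
Then, for every $T>0$, as $\eps\to0$,
\[
\rho_\eps\to\rho\ \text{ in }C([0,T];H^{-1}),\qquad J_\eps\to-\nabla\Phi(\rho)\ \text{ strongly in }L^2((0,T)\times\Td),
\]
where $\rho$ is the weak solution of \eqref{St} with $\rho(0)=\rho^0$.
\end{thm}

Condition \eqref{wp} is the hypothesis of \cite{BBMN,Del}. Every $\rho^0$ admits such data, because $E$ is the $\Gamma$-limit of $E_\eps$. The limit of the energy and the oscillations of $\rho_\eps$ are identified in Theorem \ref{thm:YM}. The next result shows that the solutions in Theorem \ref{thm:main} always exist.

\begin{thm}\label{thm:exist}
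Let $d\le3$, let $W$ satisfy Assumption \ref{ass}, and let $\eps>0$. For every $\rho_\eps^0\in H^1(\Td;[0,1])$ there is a dissipative solution of \eqref{CH1}--\eqref{CH2}. It is a limit of classical solutions of \eqref{NL}.
\end{thm}

We do not claim that every weak solution in the sense of \cite{EG} satisfies \eqref{LEI}. Nor do we treat potentials with several coexistence intervals, or the unbounded densities allowed in \cite{Del}.

\section{Physical background}

\noindent\underline{The model.} The mobility $\rho(1-\rho)$ and the logarithmic potential arise together in lattice models of mixtures \cite{GL}. For polymers, $\alpha_0$ and $\alpha_1$ are the inverse chain lengths. The case $\alpha_0=0$ describes very long chains in a solvent, whose dilute phase contains no polymer at all. In that case the equation degenerates throughout one of the phases.

\medskip\noindent\underline{The limit.} Replacing $W$ by $W^{**}$ is the Maxwell construction. The set $\{a<\rho<b\}$ is a mushy region, in which the two phases are finely mixed. Some preparation of the data is needed to obtain \eqref{St}. Indeed, smooth data with values in a metastable interval, where $W''>0$ but $W>W^{**}$, are expected to diffuse according to $W$; see the discussion in \cite{BBMN}.

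\section{Dissipative solutions from the nonlocal equation}\label{sec:exist}

The convergence of equations such as \eqref{NL} to weak solutions of the local equation is known, see \cite{ES}. The additional point here is \eqref{LEI}, which requires strong convergence of second derivatives. The Fourier symbol $b_\eta$ of $B_\eta$ satisfies
\begin{equation}\label{symb}
c\min(|\xi|^2,\eta^{-2})\le b_\eta(\xi)\le|\xi|^2,\qquad b_\eta(\xi)\to|\xi|^2\ \text{ as }\eta\to0.
\end{equation}
We write $\delta_yf=(f(\cdot+\eta y)-f)/\eta$ and
\[
q_\eta(f)=\int f\cdot B_\eta f=\tfrac12\iint\omega(y)|\delta_yf|^2\,dy\,dx .
\]

\begin{proof}[Proof of Theorem \ref{thm:exist}]
In this proof, constants may depend on $\eps$ and $T$.

\step{Step 1: Classical solutions.} Take smooth data with values in $(0,1)$ that converge to $\rho^0_\eps$ in $H^1$ as $\eta\to0$. For $\eps^2\eta^{-2}>L$, equation \eqref{NL} reads
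\[
\p_t\rho=\DIV\big(m(\rho)(W''(\rho)+\eps^2\eta^{-2})\nabla\rho\big)-\DIV(m(\rho)\mathbf b),\qquad \mathbf b=\eps^2\eta^{-2}\nabla\omega_\eta*\rho .
\]
All spatial derivatives of $\mathbf b$ are bounded in terms of $\eta$. At a spatial minimum we have $\p_t\rho\ge-C_\eta\rho$, and at a spatial maximum $\p_t(1-\rho)\ge-C_\eta(1-\rho)$. Hence, on bounded time intervals, $\rho$ stays in a compact subset of $(0,1)$, where the equation is uniformly parabolic. Quasilinear parabolic theory \cite{LSU} and a fixed point argument for $\mathbf b$ give a global smooth solution $\rho_\eta$, as in \cite[Section 5]{EGSS}.

Set $\mu_\eta=W'(\rho_\eta)+\eps^2B_\eta\rho_\eta$, $j_\eta=-\sqrt{m(\rho_\eta)}\nabla\mu_\eta$ and $J_\eta=\sqrt{m(\rho_\eta)}j_\eta$.

\step{Step 2: Energy and entropy identities.} Let $e^\eta=W(\rho_\eta)+\frac{\eps^2}4\int\omega|\delta_y\rho_\eta|^2dy$. For smooth $\varphi(x)$, summation by parts gives
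\[
\frac{d}{dt}\int\varphi e^\eta=\int\p_t\rho_\eta\,(\varphi\mu_\eta-\eps^2c_\eta),\qquad c_\eta=\tfrac12\int\omega\,\delta_y\varphi\,\delta_y\rho_\eta\,dy .
\]
Therefore
\begin{equation}\label{NLen}
\frac{d}{dt}\int\varphi e^\eta+\int\varphi|j_\eta|^2=\int\mu_\eta J_\eta\cdot\nabla\varphi-\eps^2\int J_\eta\cdot\nabla c_\eta .
\end{equation}
The function $S(s)=s\log s+(1-s)\log(1-s)$ satisfies $S''=1/m$, so
\begin{equation}\label{NLent}
\int S(\rho_\eta(T))+\int_0^T\Big(\eps^2q_\eta(\nabla\rho_\eta)+\int W''(\rho_\eta)|\nabla\rho_\eta|^2\Big)=\int S(\rho_\eta(0)).
\end{equation}
Taking $\varphi=1$ in \eqref{NLen} bounds $j_\eta$ in $L^2_{t,x}$ and $q_\eta(\rho_\eta)$ in $L^\infty_t$. By \eqref{symb}, for small $\eta$ we have $L\|\nabla\rho_\eta\|_2^2\le\frac{\eps^2}2q_\eta(\nabla\rho_\eta)+C$. Thus \eqref{NLent} bounds $\int_0^Tq_\eta(\nabla\rho_\eta)$. Also, $\|B_\eta\rho_\eta\|_2^2\le q_\eta(\nabla\rho_\eta)$.

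\step{Step 3: The limit $\eta\to0$.} Along a subsequence, $j_\eta\wto j$ in $L^2$ and $\rho_\eta\to\rho$ in $C([0,T];H^{-1})$ for all $T$. By \eqref{symb}, the frequencies $|\xi|>N$ contribute at most $C\max(N^{-2},\eta^2)$ to $\|\nabla\rho_\eta\|^2_{L^2_{t,x}}$. Hence $\rho_\eta\to\rho$ strongly in $L^2(0,T;H^1)$, and we may assume that $\rho_\eta$ and $\nabla\rho_\eta$ converge a.e.

Fatou's lemma in Fourier variables gives $\rho\in L^\infty_tH^1\cap L^2_tH^2$. We have $B_\eta\rho_\eta\wto-\Delta\rho$ in $L^2$. The continuity equation and \eqref{R} now follow by passing to the limit in products of weakly and strongly convergent sequences.

\step{Step 4: Strong convergence of second derivatives.} Apply the chain rule to $\int S_\kappa(\rho)$, where $S_\kappa''=1/(m+\kappa)$, and let $\kappa\to0$. Lemma \ref{lem:LV} justifies this limit, and Lemma \ref{lem:id} evaluates it:
\[
\int S(\rho(T))-\int S(\rho(0))=\iint\frac{j\cdot\nabla\rho}{\sqrt{m(\rho)}}=-\iint\big(\eps^2|\Delta\rho|^2+W''(\rho)|\nabla\rho|^2\big).
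\]
Compare this with \eqref{NLent}. The entropy is weakly lower semicontinuous, and Fatou's lemma applies to $(W''(\rho_\eta)+L)|\nabla\rho_\eta|^2$. We obtain
\[
\limsup_{\eta\to0}\int_0^Tq_\eta(\nabla\rho_\eta)\le\iint|\Delta\rho|^2=\iint|D^2\rho|^2.
\]
So the weak convergences $B_\eta\rho_\eta\wto-\Delta\rho$ in $L^2$ and $\delta_y\nabla\rho_\eta\wto D^2\rho\,y$ in $L^2(dt\,dx\,\omega\,dy)$ are strong.

Consequently, $e^\eta\to e_\eps$ in $L^1$, while $\sqrt{m(\rho_\eta)}\mu_\eta$ converges strongly in $L^2$ and $\nabla c_\eta\to\nabla(\nabla\varphi\cdot\nabla\rho)$ strongly in $L^2$. Write \eqref{NLen} for time-dependent $\varphi\ge0$ and integrate in time. Lower semicontinuity of $\iint\varphi|j_\eta|^2$ gives \eqref{LEI}.
\end{proof}

\section{Profiles at the scale of the interface}\label{sec:prof}

Let $\varpi(y)=c_d\exp(-\sqrt{1+|y|^2})$, with $\int_{\R^d}\varpi=1$. Then $|\nabla\varpi|\le\varpi$ and $\varpi(y+z)\le e^{|z|}\varpi(y)$.

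A \emph{profile} is a pair $(U,\sj)$ on $\R^d$ such that $0\le U\le1$, $D^2U$ and $\sj$ belong to $L^2(\varpi)$, and \eqref{R} holds with $\eps=1$ for compactly supported $\xi$. Since $d\le3$, the function $U$ is continuous. We call $U$ an \emph{equilibrium} if $\sj=0$. For a profile, set
\[
\bar U=\int\varpi U,\qquad \sV=\int\varpi|U-\bar U|^2,\qquad \sG=\int\varpi|\nabla U|^2,
\]
\[
\sH=\int\varpi|D^2U|^2,\qquad \sD=\int\varpi|\sj|^2 .
\]

The first lemma bounds second derivatives by the dissipation, with no lower bound on $m(U)$. It is what rules out layers where $U$ meets $0$ or $1$ at a nonzero angle.

\begin{lem}\label{lem:H2}
Every profile satisfies $\sG+\sH\le C(1+\sD^{2/3})$. If $\sD\le1$, then
\begin{equation}\label{small}
\sG+\sH+\sup_{B_1}|U-\bar U|^2\le C(\sV^{1/4}+\sD^{1/2}).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:LV}, $\sG\le\int\varpi|\nabla U|^2/m(U)\le C(1+\sH)^{1/2}$. Integration by parts gives
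\[
\sH=\int\varpi|\Delta U|^2+\int\nabla\varpi\cdot(\Delta U\,\nabla U-D^2U\,\nabla U).
\]
Together with Lemma \ref{lem:id} and $W''\ge-L$, this yields
\begin{equation}\label{Hest}
\sH\le C\big(\sG+\sG^{1/2}\sH^{1/2}+\sD^{1/2}(1+\sH)^{1/4}\big).
\end{equation}
The first claim follows from Young's inequality. If $\sD\le1$, then $\sG=-\int(U-\bar U)\DIV(\varpi\nabla U)\le C\sV^{1/2}$. Insert this in \eqref{Hest} and use $H^2(B_1)\subset L^\infty(B_1)$.
\end{proof}

Translates of equilibria are equilibria. So equilibria are bounded in $H^2$ on all unit balls, and hence in $C^{1/2}(\R^d)$, by a universal constant.

\begin{lem}[rigidity]\label{lem:rigid}
For each $\delta>0$ there is $R$ such that an equilibrium with $U\ge b+\delta$ on $B_R$ is constant. If $a>0$, the same holds when $U\le a-\delta$ on $B_R$.
\end{lem}
\begin{proof}
The second claim follows from the first by exchanging $\rho$ and $1-\rho$. We may assume $b+\delta<1$.

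\step{Step 1: Components of $\{0<U<1\}$.} Let $\cC$ be such a component. Test \eqref{R} with $\xi/m(U)$, where $\xi\in C_c^\infty(\cC)$. This shows that $U$ is a smooth solution of
\[
-\Delta U+W'(U)=k\quad\text{in }\cC,
\]
for a constant $k$ that depends on $\cC$. We claim that
\begin{equation}\label{green}
\int_\cC\big(\zeta\Delta U+\nabla\zeta\cdot\nabla U\big)=0\qquad\text{for compactly supported }\zeta\in H^1\cap L^\infty(\R^d).
\end{equation}
To see this, insert a cutoff $\chi(m(U)/\kappa)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The error is at most $C\int_{\{0<m(U)\le2\kappa\}}|\zeta||\nabla U|^2/m(U)$. It tends to zero by Lemma \ref{lem:LV}.

Let $s_+$ be the smallest $s\in[b,1)$ with $W'(s)\ge k$, and let $w=(U-s_+)_+$. Then $w\Delta U\ge c_0w^2$ in $\cC$. The uniform local bounds allow us to take $\zeta=\varpi(\lambda y)w$ in \eqref{green}, which gives
\[
c_0\int_\cC\varpi(\lambda y)w^2\le\frac{\lambda^2}{4}\int_\cC\varpi(\lambda y)w^2 .
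\]
For small $\lambda$ this forces $U\le s_+<1$ in $\cC$. If $a>0$ and $k\ge0$, the same argument with $(a-U)_+$ gives $U\ge a$ in $\cC$.

It follows that either $U\equiv1$ or $U<1$ everywhere. Indeed, a segment from a point with $U<1$ to a first point with $U=1$ would end in the closure of a component.

\step{Step 2: The component containing $B_R$.} Suppose $U\not\equiv1$. Then $B_R$ lies in one component $\cC$. Put $k_0=W'(b+\delta)/2>0$. Averaging the equation against a bump function of radius $R$ gives $k\ge2k_0-CR^{-2}\ge\frac32k_0$ for large $R$.

The function $\tilde U=U\one_\cC$ belongs to $C^1(\R^d)$ and satisfies $\tilde U\ge a$. If $a>0$, this holds because $a\le U\le s_+$ in $\cC$, so that $\cC=\R^d$. If $a=0$, then $U=0$ on $\p\cC$, and \eqref{green} shows that $\Delta\tilde U=(W'(U)-k)\one_\cC$ is bounded.

\step{Step 3: A barrier.} Choose $\ell\in(b,b+\delta)$ with $W'(\ell)<k_0$. The function $\widetilde W(s)=W(s)-k_0s$ satisfies $\widetilde W>\widetilde W(\ell)$ on $[a,\ell)$ and $\widetilde W'(\ell)<0$. Let $v$ solve
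\[
v''=\widetilde W'(v),\qquad v(0)=\ell,\qquad v'(0)=0.
\]
Then $v$ is even and $(v')^2=2(\widetilde W(v)-\widetilde W(\ell))$. So $v$ decreases to $a$ at a finite point $r_1$, with $v'(r_1)<0$.

On the shell $K=\{\,||y|-r_0|\le r_1\}$ put $Z(y)=v(|y|-r_0)$. For large $r_0$,
\[
-\Delta Z+W'(Z)=k_0-(d-1)v'/|y|<\tfrac32k_0\le k .
\]
We require $R>r_0+r_1$. Then $\tilde U>Z$ on $K$.

\step{Step 4: Sliding.} The set of $z\in\R^d$ such that $\tilde U(z+\cdot)>Z$ on $K$ is open and nonempty. To see that it is closed, suppose $\tilde U(z+\cdot)\ge Z$ on $K$, with equality at $y$.

If $y$ is interior to $K$, then $Z(y)>a$, so $z+y\in\cC$. The equations give $\Delta(U(z+\cdot)-Z)(y)<0$, which is impossible at a minimum. If $y\in\p K$, then $\tilde U(z+y)=a$ and hence $\nabla\tilde U(z+y)=0$. This is impossible too, since $Z$ grows linearly from $y$ into $K$.

So the inequality holds for all $z$, and $\tilde U>\ell$ everywhere. Thus $\cC=\R^d$, and $w=s_+-U\ge0$ satisfies $\Delta w\ge c_0w$. The weighted test of Step 1 gives $w=0$.
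\end{proof}

\begin{lem}[gap]\label{lem:gap}
For each $\delta>0$ there is $v_\delta>0$ with the following property. Along any sequence of profiles with $\dist(\bar U,[a,b])\ge\delta$, $\sV\le v_\delta$ and $\sD\to0$, we have $\sV\to0$.
\end{lem}
\begin{proof}
Let $R$ be given by Lemma \ref{lem:rigid} for $\delta/2$. By the universal H\"older bound, we can choose $v_\delta$ so that every equilibrium with $\sV\le v_\delta$ satisfies $|U-\bar U|\le\delta/2$ on $B_R$.

By Lemma \ref{lem:H2}, every subsequence of the given profiles has a further subsequence that converges locally uniformly, strongly in $H^1_{loc}$ and weakly in $H^2_{loc}$. The limit is an equilibrium, and $\bar U$ and $\sV$ pass to the limit. By Lemma \ref{lem:rigid}, the limit is constant.
\end{proof}

\section{The measure-valued limit}\label{sec:mv}

Suppose that $\rho$ and $e$ are weak limits of concentrations and of their energy densities. We define the \emph{energy defect}, the \emph{stable set} and the \emph{stable potential} by
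\begin{equation}\label{defs}
g=e-W^{**}(\rho),\qquad \Sigma=\{g=0,\ \rho\notin[a,b]\},\qquad
\theta=\begin{cases}\beta(\rho)&\text{on }\Sigma,\\0&\text{elsewhere.}\end{cases}
\end{equation}
Let $\tau_\Lambda(k)=\max(-\Lambda,\min(k,\Lambda))$. For rational $0<\delta<\Lambda$, let $f_{\delta,\Lambda}=\tau_\Lambda-\tau_\delta$.

\subsection{A fixed time}
Let $\eps_n\to0$, and let $\rho_n\in H^2(\Td;[0,1])$ and $j_n\in L^2$ satisfy \eqref{R} with $\eps=\eps_n$. For each $x$, the pair
\[
U(y)=\rho_n(x+\eps_ny),\qquad \sj(y)=\eps_nj_n(x+\eps_ny)
\]
is a profile. We denote its associated quantities by $\bar\rho_n(x)$, $\sV_n(x)$, $\sG_n(x)$, $\sH_n(x)$ and $\sD_n(x)$. Note that
\begin{equation}\label{Dint}
\int_{\Td}\sD_n=\eps_n^2\|j_n\|_2^2 .
\end{equation}

\begin{proposition}\label{prop:static}
Assume that $\rho_n\wto\rho$ and $j_n\wto j_*$ in $L^2$, and that the energy densities converge to $e$ as measures. Then the following hold, with constants depending only on $W$, $d$ and the indicated parameters.
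\begin{enumerate}
\item[(i)] $W^{**}(\rho)\le e\le C$. There is an integer $M\ge1$ such that $|\beta(\rho)|\le M$ a.e. outside $\Sigma$. For each $\delta>0$ we have $g\ge c_\delta>0$ a.e. on $\{|\beta(\rho)|\ge\delta\}\setminus\Sigma$.
\item[(ii)] $\rho_n\to\rho$ in $L^2(\Sigma)$ and $\sH_n\to0$ in $L^1(\Sigma)$.
\item[(iii)] $f_{\delta,\Lambda}(\theta)\in H^1(\Td)$ and $\nabla f_{\delta,\Lambda}(\theta)=-\one_{\{\delta<|\theta|<\Lambda\}}\,j_*/\sqrt{m(\rho)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may pass to subsequences, and so assume $\sD_n\to0$ a.e. Averaging with $\varpi$ at scale $\eps_n$ does not change weak limits. Hence $e\le C$ by Lemma \ref{lem:H2} and \eqref{Dint}, while $e\ge W^{**}(\rho)$ by convexity. We prove the remaining statements on the side $\rho>b$. The side $\rho<a$ is symmetric when $a>0$, and absent when $a=0$.

\step{Step 1: A nonlocal substitute for $\theta$.} Fix $\delta<\Lambda$, and put $f=(f_{\delta,\Lambda})_+$ and $\tau=\tau_{\Lambda+2}$. Choose $\delta'>0$ with $W'(b+2\delta')\le\delta/2$. Take smooth cutoffs with values in $[0,1]$ such that
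\begin{itemize}
\item $\chi_1=1$ on $[0,v_{\delta'}/2]$ and $\chi_1=0$ on $[v_{\delta'},\infty)$;
\item $\chi_2=0$ on $[0,b+\delta']$ and $\chi_2=1$ on $[b+2\delta',1]$.
\end{itemize}
Let $A_n$ be convolution with a standard mollifier compactly supported in $B_{\eps_n}$. Define
\[
\bar\mu_n=A_n\big(\tau(W'(\rho_n))\big)-\eps_n^2\Delta A_n\rho_n,\qquad
w_n=f(\bar\mu_n)\,\chi_1(\sV_n)\,\chi_2(\bar\rho_n).
\]
Differentiating the kernels gives $|\nabla w_n|\le C/\eps_n$ everywhere. Since $\tau\circ W'$ is Lipschitz on $[0,1]$,
\begin{equation}\label{mubar}
|\bar\mu_n(x)-\tau(W'(\bar\rho_n(x)))|\le C\sup_{B_{\eps_n}(x)}|\rho_n-\bar\rho_n(x)|.
\end{equation}

Call $x$ \emph{active} if $\sV_n(x)\le v_{\delta'}$ and $\bar\rho_n(x)\ge b+\delta'$. The function $w_n$ vanishes near every other point. By Lemma \ref{lem:gap} and \eqref{small}, at active points both $\sV_n(x)$ and the supremum in \eqref{mubar} tend to zero with $\sD_n(x)$, uniformly in $n$ and $x$. We can therefore fix $D_0>0$ such that each active point with $\sD_n(x)\le D_0$ falls into one of three cases.
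\begin{itemize}
\item If $\bar\mu_n(x)<\delta$, then $w_n=0$ near $x$.
\item If $\bar\mu_n(x)>\Lambda$, then both cutoffs equal $1$ near $x$, and $w_n$ is constant near $x$.
\item If $\delta\le\bar\mu_n(x)\le\Lambda$, then both cutoffs equal $1$ near $x$, and $\rho_n\ge b$ and $W'(\rho_n)\le\Lambda+1$ on $B_{\eps_n}(x)$.
\end{itemize}
In the last case the truncation $\tau$ has no effect, and $m(\rho_n)\ge c>0$ on $B_{\eps_n}(x)$. Testing \eqref{R} with $\xi/m(\rho_n)$ on this ball gives
\begin{equation}\label{gradmu}
\nabla\bar\mu_n(x)=-A_n\big(j_n/\sqrt{m(\rho_n)}\big)(x).
\end{equation}
Thus $|\nabla w_n|\le CA_n|j_n|$ a.e. on $\{\sD_n\le D_0\}$. The complement has measure at most $C\eps_n^2$ by \eqref{Dint}, and there $|\nabla w_n|\le C/\eps_n$. So \emph{$w_n$ is bounded in $H^1$}.

By a diagonal argument, $w_n\to w^{\delta,\Lambda}$ weakly in $H^1$ and a.e., for all rational pairs $\delta<\Lambda$.

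\step{Step 2: A pointwise alternative.} Let $\Sigma_+$ be the set where $w^{\delta,\Lambda}>0$ for some pair. Almost every $x\in\Sigma_+$ is active for that pair when $n$ is large. Hence $\sV_n(x)\to0$, and \eqref{small} and \eqref{mubar} give, for \emph{every} pair,
\begin{equation}\label{wn}
w_n(x)-f(\beta(\bar\rho_n(x)))\to0 .
\end{equation}
The functions $f\circ\beta$ separate the points of $(b,1]$. So $\bar\rho_n(x)$ converges to a limit in $(b,1]$. Since $\bar\rho_n\wto\rho$, this limit equals $\rho(x)$ a.e. in $\Sigma_+$.

For a.e. $x\notin\Sigma_+$, every rational $r>0$ and all large $n$, we claim that
\begin{equation}\label{alt}
\bar\rho_n(x)<b+r\quad\text{or}\quad\sV_n(x)>v_r .
\end{equation}
Otherwise Lemma \ref{lem:gap} gives $\sV_n(x)\to0$ along a subsequence with $\bar\rho_n(x)\ge b+r$. Then \eqref{wn} holds along this subsequence, and $w^{\delta,\Lambda}(x)>0$ for $\delta<\beta(b+r)$. This is a contradiction.

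\step{Step 3: The energy defect.} Let $\sigma$ be the weak limit of $|\rho_n-\rho|^2$ along a subsequence. Expanding the square shows that $\sigma$ is also the weak limit of $\sV_n+|\bar\rho_n-\rho|^2$, and that $\sigma\le\rho(1-\rho)$.

On $\Sigma_+$ we get $\sigma=0$. Moreover, $\sG_n+\sH_n\to0$ a.e. there by \eqref{small}. This convergence holds in $L^1(\Sigma_+)$, by Lemma \ref{lem:H2} and \eqref{Dint}. Hence $g=0$ on $\Sigma_+$, and (ii) holds on this set.

On $\{\rho\ge b+2r\}\setminus\Sigma_+$, the alternative \eqref{alt} and Fatou's lemma give $\sigma\ge\min(r^2,v_r)$. For one fixed small $r$, this keeps $\rho$ away from $1$ and provides $M$. Next, for $s\in[b+2r,1)$ and $\lambda\in[0,1]$,
\[
W(\lambda)-W(s)-W'(s)(\lambda-s)\ge c(r)|\lambda-s|^2 .
\]
For $\lambda\ge b$ this is uniform convexity. For $\lambda<b$, the left-hand side is at least its value at $\lambda=b$. Take $\lambda=\rho_n$ and $s=\rho$, and pass to the weak limit. This gives $g\ge c(r)\min(r^2,v_r)$ on $\{\rho\ge b+2r\}\setminus\Sigma_+$.

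We conclude that $\Sigma_+=\Sigma\cap\{\rho>b\}$ up to a null set. This proves (i) and (ii), and shows that $w^{\delta,\Lambda}=f(\theta)$.

\step{Step 4: The gradient.} The gradient of $f(\theta)$ vanishes a.e. where $f(\theta)\in\{0,\Lambda-\delta\}$. For a.e. $x$ with $\delta<\theta(x)<\Lambda$ and all large $n$, the vector $\nabla w_n(x)$ is given by \eqref{gradmu}, and $\sup_{B_{\eps_n}(x)}|\rho_n-\rho(x)|\to0$. Since $A_nj_n\wto j_*$ in $L^2$, Egorov's theorem gives (iii).
\end{proof}

\subsection{The limit in space and time}
Let $(\rho_\eps,j_\eps)$ be as in Theorem \ref{thm:main}, and fix any sequence $\eps\to0$. Test functions depending only on time give
\begin{equation}\label{glob}
E_\eps(\rho_\eps(t))+\int_0^t\!\!\int|j_\eps|^2\le E_\eps(\rho_\eps^0)\qquad\text{for a.e. }t.
\end{equation}
Along a subsequence, for all $T$, we have $\rho_\eps\to\rho$ in $C([0,T];H^{-1})$, and $j_\eps\wto j$, $J_\eps\wto J$ in $L^2$. Also, $\p_t\rho+\DIV J=0$ and $\rho(0)=\rho^0$.

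By Lemma \ref{lem:H2} and \eqref{Dint}, the function $\|\eps^2D^2\rho_\eps(t)\|_2^2=\int\sH_\eps(t)$ is bounded in $L^{3/2}(0,T)$. Hence $Q_\eps$ is bounded in $L^1$. For smooth $\varphi(x)\ge0$, inequality \eqref{LEI} then bounds $t\mapsto\int\varphi e_\eps(t)$ in $BV(0,T)$. After a further extraction, $e_\eps(t)\wto e(t)$ as measures for a.e. $t$.

For a.e. $t$ we have $\liminf\|j_\eps(t)\|_2<\infty$, so Proposition \ref{prop:static} applies at time $t$. We define $g$, $\Sigma$ and $\theta$ by \eqref{defs}, now in space and time, and write $\Sigma_t$ for the time slices. Property (i) holds a.e. in space and time.

\begin{proposition}\label{prop:limit}
We have $\rho_\eps\to\rho$ locally in $L^2(\Sigma)$, and $J=\sqrt{m(\rho)}\,j$ on $\Sigma$. Moreover, $f_{\delta,\Lambda}(\theta)\in L^2(0,T;H^1)$ and
\begin{equation}\label{darcy}
\nabla f_{\delta,\Lambda}(\theta)=-\one_{\{\delta<|\theta|<\Lambda\}}\,j/\sqrt{m(\rho)} .
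\end{equation}
There is a field $Q$, which belongs to $L^2((0,T)\times\Td)$ for all $T$ and satisfies $Q=\theta J$ on $\{0<|\theta|<\infty\}$, such that
\begin{equation}\label{limLEI}
\int\varphi\,(e(t)-e(s))\le\int_s^t\!\!\int\big(Q\cdot\nabla\varphi-\varphi|j|^2\big)
\end{equation}
for all $s<t$ outside a null set of times and all nonnegative $\varphi\in H^1\cap L^\infty(\Td)$.
\end{proposition}
\begin{proof}
We use the following observation. Let $X_\eps$ be bounded in $L^p(0,T)$ with $p>1$. Suppose that, for a.e. $t$, $X_\eps(t)\to0$ along every subsequence on which $\|j_\eps(t)\|_2$ is bounded. Then $X_\eps\to0$ in $L^1(0,T)$. Indeed, $X_\eps\one_{\{\|j_\eps\|_2\le N\}}\to0$ a.e., and the set $\{\|j_\eps\|_2>N\}$ has measure at most $C/N^2$.

By (iii) and Fatou's lemma, $f_{\delta,\Lambda}(\theta)\in L^2(0,T;H^1)$.  Apply the observation to
\[
\int_{\Sigma_t}|\rho_\eps-\rho|^2,\qquad\int_{\Sigma_t}\sH_\eps,\qquad
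\int\Big(\nabla f_{\delta,\Lambda}(\theta)+\one_{\{\delta<|\theta|<\Lambda\}}\frac{j_\eps}{\sqrt{m(\rho)}}\Big)\cdot\xi ,
\]
where $\xi(t,x)$ is smooth. This gives the first assertions, including \eqref{darcy}, and shows that $\sH_\eps\to0$ locally in $L^1(\Sigma)$.

We turn to $Q_\eps$. The term $(\sqrt m\,W')(\rho_\eps)j_\eps$ is bounded in $L^2$, and its weak limit equals $\theta J$ on $\{0<|\theta|<\infty\}$. Let $K_\eps$ be the sum of the other two terms. For continuous, compactly supported $\xi$,
\[
\limsup_{\eps\to0}\Big|\iint K_\eps\cdot\xi\Big|\le C\limsup_{\eps\to0}\Big(\iint|\xi|^2\sH_\eps\Big)^{1/2}\le C\|\xi\|_{L^2(\Sigma^c)} .
\]
Here we used $\sH_\eps\le C(1+\sD_\eps^{2/3})$ and $\sD_\eps\to0$ in $L^1$. So any limit of $K_\eps$ is an $L^2$ function that vanishes on $\Sigma$. This defines $Q$, along a subsequence.

The last term of \eqref{LEI} is $O(\eps)$. Passing to the limit and localizing in time gives \eqref{limLEI} for smooth $\varphi$. The general case follows by mollifying $\varphi$.
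\end{proof}

\section{Convergence of degenerate Cahn--Hilliard to the Stefan problem}\label{sec:rel}

It remains to show that $g=0$. By Proposition \ref{prop:static}(i), a point cannot leave the stable set at a level $|\theta|>\delta$ without a definite gain in local energy or a definite change of concentration. We measure this with a relative entropy.

Let $W^*(k)=\sup_{s\in[0,1]}(ks-W(s))$. The relative entropy with respect to the equilibrium of potential $k$ is
\[
\Theta(t|k)=e(t)-k\rho(t)+W^*(k)\ge g(t)\ge0 .
\]
On $\{0<|\theta(s)|<\infty\}$ we have $\Theta(s|\theta(s))=0$. Fix a rational $\delta\in(0,1)$ and set
\[
\kappa=\big(\min(|\theta|-\delta,\ M+2-|\theta|)\big)_+,\qquad z=f_{M,M+1}(\theta)=f_{M,M+1}(\beta(\rho)).
\]
The last equality holds by (i), and shows that $z$ is a nondecreasing function of $\rho$. Products with $\kappa$ are taken to be zero where $\kappa=0$. The functions $\kappa$ and $\kappa\theta$ are Lipschitz functions of $f_{\delta,M+2}(\theta)$. Hence $\kappa$, $\kappa\theta$ and $z$ are bounded and belong to $L^2(0,T;H^1)$.

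The nonlocal relative entropy is the nonnegative function
\[
\mathcal R(s,t)=\kappa(s)\,\Theta(t|\theta(s))+(z(t)-z(s))(\rho(t)-\rho(s)).
\]

\begin{thm}\label{thm:rel}
For every $T$, we have $\displaystyle\lim_{h\downarrow0}\frac1h\int_0^T\!\!\int\mathcal R(s,s+h)\,dx\,ds=0$.
\end{thm}
\begin{proof}
By the continuity equation, the second term of $\mathcal R$ contributes
\[
\frac1h\int_0^T\!\!\int_s^{s+h}\!\!\int J(r)\cdot\nabla\big(z(s+h)-z(s)\big)\,dx\,dr\,ds .
\]
This tends to zero, because translations are continuous in $L^2$.

For the first term, subtract $\kappa(s)\Theta(s|\theta(s))=0$. Then use \eqref{limLEI} with $\varphi=\kappa(s)$, and the continuity equation with the test function $(\kappa\theta)(s)$:
\begin{align*}
\int\kappa(s)\Theta(t|\theta(s))&=\int\kappa(s)(e(t)-e(s))-\int(\kappa\theta)(s)(\rho(t)-\rho(s))\\
&\le\int_s^t\!\!\int\Big(Q(r)\cdot\nabla\kappa(s)-\kappa(s)|j(r)|^2-J(r)\cdot\nabla(\kappa\theta)(s)\Big)dx\,dr .
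\end{align*}
Take $t=s+h$, divide by $h$ and integrate in $s$. By continuity of translations in $L^1$ and $L^2$, the right-hand side converges to
\[
\int_0^T\!\!\int\big(Q\cdot\nabla\kappa-\kappa|j|^2-J\cdot\nabla(\kappa\theta)\big).
\]
The integrand vanishes a.e. outside $\{\delta<|\theta|<M+2\}$. On this set $Q=\theta J$, and \eqref{darcy} gives $\nabla(\kappa\theta)=\theta\nabla\kappa-\kappa j/\sqrt{m(\rho)}$. Since $J=\sqrt{m(\rho)}j$ there, the integrand vanishes on this set as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a rational $\Lambda>M+2$. Let $\Psi$ be the convex function with $\Psi(b)=0$ and $\Psi'=f_{\delta,\Lambda}\circ\beta$. It vanishes on $\{|\beta|\le\delta\}$, and $0\le\Psi\le W^{**}$. Put
\[
\psi=f_{\delta,\Lambda}(\theta),\qquad P=\Psi(\rho)\one_\Sigma .
\]

\step{Step 1: A pointwise inequality.} We claim that there is a constant $K=K(\delta,\Lambda)$ such that, a.e.,
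\begin{equation}\label{pt}
P(t)+K\mathcal R(s,t)\ge \ell:=P(s)+\psi(s)(\rho(t)-\rho(s)).
\end{equation}
If $\psi(s)=0$, then $\ell=0$ and there is nothing to prove. Otherwise the point lies in $\Sigma_s$, and $\ell$ is the value at $\rho(t)$ of the tangent to $\Psi$ at $\rho(s)$. So $\ell\le\Psi(\rho(t))$, and \eqref{pt} holds whenever $P(t)=\Psi(\rho(t))$.

In the remaining case the point is not in $\Sigma_t$, and $\delta<|\beta(\rho(t))|\le M$. By (i), $g(t)\ge c_\delta$. Since $\Psi(b)=0$, convexity gives $\ell\le\psi(s)(\rho(t)-b)\le|\psi(s)|$. There are two possibilities.
\begin{itemize}
\item If $|\theta(s)|\le M+1$, then $|\psi(s)|\le(M+1)\kappa(s)\le(M+1)c_\delta^{-1}\mathcal R(s,t)$.
\item If $|\theta(s)|>M+1$, then $|z(s)|=1$ and $z(t)=0$. So $\mathcal R(s,t)\ge|\rho(t)-\rho(s)|$, which is at least the positive distance between $\{|\beta|\le M\}$ and $\{|\beta|\ge M+1\}$. On the other hand, $|\psi(s)|\le\Lambda$.
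\end{itemize}
This proves \eqref{pt}.

\step{Step 2: A lower bound for the energy.} Take $t=s+h$ in \eqref{pt}, integrate over $\Td$ and over $s\in(t_1,t_2)$, and divide by $h$. Let $h\to0$, using Theorem \ref{thm:rel} and the continuity equation. At Lebesgue points $t_1<t_2$ of $t\mapsto\int P(t)$, we obtain
\begin{equation}\label{lower}
\int P(t_2)-\int P(t_1)\ge\int_{t_1}^{t_2}\!\!\int J\cdot\nabla\psi=-\int_{t_1}^{t_2}\!\!\int\one_{\{\delta<|\theta|<\Lambda\}}|j|^2 .
\end{equation}

We now let $t_1\to0$ outside a null set. By \eqref{glob} and \eqref{wp}, $\int g(t_1)\le E(\rho^0)-E(\rho(t_1))$. Since $\rho(t_1)\wto\rho^0$ and $E$ is weakly lower semicontinuous, $\int g(t_1)\to0$. By (i), $0\le\Psi(\rho)-P\le Cg/c_\delta$. Hence
\[
\liminf_{t_1\to0}\int P(t_1)\ge\int\Psi(\rho^0).
\]
Also, $\int P(t_2)\le E(\rho(t_2))$. Let $\delta\to0$ and $\Lambda\to\infty$, so that $\Psi\uparrow W^{**}$. With $\Sigma'=\{0<|\theta|<\infty\}$, inequality \eqref{lower} becomes
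\begin{equation}\label{chain}
E(\rho(t))\ge E(\rho^0)-\int_0^t\!\!\int\one_{\Sigma'}|j|^2\qquad\text{for a.e. }t.
\end{equation}

\step{Step 3: The defect vanishes.} Combining \eqref{chain} with \eqref{glob} and \eqref{wp} gives
\[
\int g(t)+\limsup_{\eps\to0}\int_0^t\!\!\int|j_\eps|^2\le\int_0^t\!\!\int\one_{\Sigma'}|j|^2\qquad\text{for a.e. }t.
\]
By weak lower semicontinuity of the norm, it follows that $g=0$, that $j=0$ outside $\Sigma'$, and that $j_\eps\to j$ strongly in $L^2((0,T)\times\Td)$. Since $\rho_\eps\to\rho$ in measure on $\Sigma$, we deduce that $J_\eps\to J=\sqrt{m(\rho)}\,j$ strongly.

\step{Step 4: The limit equation.} We now have $\theta=\beta(\rho)$ everywhere. Let $\Phi_{\delta,\Lambda}(s)=\int_b^sm\,\Psi''$. Then $\Phi_{\delta,\Lambda}(\rho)$ is a Lipschitz function of $\psi$, and by \eqref{darcy},
\[
\nabla\Phi_{\delta,\Lambda}(\rho)=m(\rho)\nabla\psi=-\one_{\{\delta<|\theta|<\Lambda\}}J .
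\]
Letting $\delta\to0$ and $\Lambda\to\infty$ gives $\nabla\Phi(\rho)=-\one_{\Sigma'}J=-J$. So $\rho$ is a weak solution of \eqref{St}. By uniqueness, the whole family converges.
\end{proof}

\section{Convergence of the energy and of the Young measure}

\begin{thm}\label{thm:YM}
Under the hypotheses of Theorem \ref{thm:main}, we have $E_\eps(\rho_\eps)\to E(\rho)$ in $L^1(0,T)$ and $\eps\nabla\rho_\eps\to0$ in $L^2((0,T)\times\Td)$. The family $\rho_\eps$ generates the Young measure
\[
\nu=\delta_\rho\quad\text{if }\rho\notin[a,b],\qquad
\nu=\frac{b-\rho}{b-a}\,\delta_a+\frac{\rho-a}{b-a}\,\delta_b\quad\text{if }\rho\in[a,b].
\]
\end{thm}
\begin{proof}
Along the subsequences used above we have $e=W^{**}(\rho)$, which gives convergence of the energy. If $\nu$ is the Young measure of a further subsequence, then
\[
W^{**}(\rho)\le\langle\nu,W\rangle\le e .
\]
Both inequalities are therefore equalities, and the gradient energy vanishes in the limit. Where $\rho\in[a,b]$ we get $\langle\nu,W\rangle=0$, so $\nu$ is supported in $\{a,b\}$ and is determined by its mean. The rest of the domain is $\Sigma$, where the convergence is strong. None of these limits depends on the subsequence.
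\end{proof}

\appendix
\section{Two weighted estimates}

In this appendix, either the domain is $\R^d$ and $\varpi$ is the weight of Section \ref{sec:prof}, or the domain is $\Td$ and $\varpi=1$. We assume $0\le U\le1$ and $D^2U\in L^2(\varpi)$. The Gagliardo--Nirenberg inequality on unit cubes gives $\nabla U\in L^4(\varpi)$.

Both $\nabla U$ and $D^2U$ vanish a.e. on $\{m(U)=0\}$. On this set, the expressions $\nabla U/\sqrt{m(U)}$ and $W''(U)|\nabla U|^2$ are defined to be zero.

\begin{lem}\label{lem:LV}
We have $\displaystyle\int\varpi\frac{|\nabla U|^4}{m(U)^2}\le C\int\varpi\,(1+|D^2U|^2)$.
\end{lem}
\begin{proof}
For $\kappa\in(0,1)$, let $Y=|\nabla U|^2/(U+\kappa)$. Integration by parts gives
\[
\int\varpi Y^2=\int\frac{\DIV(\varpi|\nabla U|^2\nabla U)}{U+\kappa}\le C\int\varpi\big(Y|D^2U|+Y^{3/2}\big).
\]
Apply Young's inequality and let $\kappa\to0$. Repeat the argument for $1-U$, and use $1/m(U)=1/U+1/(1-U)$.
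\end{proof}

\begin{lem}\label{lem:id}
If $\sj\in L^2(\varpi)$ and $(U,\sj)$ satisfies \eqref{R}, then
\[
\int\varpi\big(\eps^2|\Delta U|^2+W''(U)|\nabla U|^2\big)+\eps^2\int\Delta U\,\nabla U\cdot\nabla\varpi=-\int\varpi\,\frac{\sj\cdot\nabla U}{\sqrt{m(U)}} .
\]
\end{lem}
\begin{proof}
Since $H^1_{loc}\subset L^4_{loc}$, identity \eqref{R} extends to compactly supported $\xi\in H^1$. A cutoff at infinity then allows $\xi=\varpi\nabla U/(m(U)+\kappa)$. With $h_\kappa=m/(m+\kappa)$,
\[
\DIV(m(U)\xi)=h_\kappa(U)\DIV(\varpi\nabla U)+\varpi\,h_\kappa'(U)|\nabla U|^2 .
\]
On $(0,1)$ we have $|h_\kappa'|\le1/m$, and $h_\kappa'\to0$, $h_\kappa\to1$ pointwise as $\kappa\to0$. By Lemma \ref{lem:LV}, dominated convergence applies to every term of \eqref{R} and gives the identity.
\end{proof}

\end{document}
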